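\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\step}[2]{\medskip{\it Step \ref{match}.#1.} #2\medskip}

\begin{document}

\title{Weak factorization for normal crossing varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note proves the weak factorization theorem for normal crossing
varieties and pairs. It follows that resolutions which preserve normal
crossings are unique up to elementary modifications, in every dimension.
We work over an algebraically closed field of characteristic 0.

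\begin{defn}[Semi-nc pairs]\label{nc}
An {\it orbifold} is a reduced, separated Deligne--Mumford stack of
finite type that has a dense open subscheme. It need not be smooth.
A reader interested only in varieties can ignore stacks and roots
throughout.

Let $X$ be an orbifold and $D$ a reduced Weil divisor on it.
A {\it chart} consists of a smooth variety $M$ with \'etale coordinates
$x_1,\dots,x_m,y_1,\dots,y_d$, an integer $0\le r\le m$, and an \'etale map
$$
X_M:=(x_1\cdots x_r=0)\to X
$$
under which $D$ pulls back to $(x_{r+1}\cdots x_m=0)|_{X_M}$.
For $r=0$ we read this as $X_M=M$. The chart is {\it centered} at $p$ if
all coordinates vanish at a given point over $p$. It is {\it minimal} if
$r\ne1$, which can always be arranged.
The pair $(X,D)$ is {\it semi-nc} if every closed point is the center of
a chart.

The number $d$ depends only on the center. The points with a given $d$
form a smooth, locally closed substack of dimension $d$, whose connected
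components are the {\it strata}. In a chart, the closure of a stratum is a
union of subspaces $(x_i=0:i\in I)$. Thus it is a union of strata, and its
normalization is smooth. The pair is {\it semi-snc} if $X$ is a scheme
and the closures of the strata are smooth.
\end{defn}

\begin{defn}[Models]\label{model}
Fix a separated scheme $B$ of finite type and a semi-nc pair $(U,D_U)$,
where $U$ is a $B$-scheme. A {\it model} is a semi-nc pair $(X,D)$ over
$B$ such that $U\subset X$ is open and dense, $D$ is the closure of $D_U$,
and the coarse space of $X$ is projective over $B$.

A model is {\it thrifty} if $U$ meets every stratum, cf.\
\cite{k-sing}. Its strata then correspond bijectively to those of $U$.
It is a {\it log model} if $E:=X\setminus U$ is given by
$y_1\cdots y_c=0$ in suitable charts, called {\it log charts}.
Log models are thrifty.
\end{defn}

\begin{say}[Earlier results]
The main examples of models are the resolutions of $B$ that do not change
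a normal crossing open set $U\subset B$.
For snc pairs with smooth total space they were constructed by Szab\'o
\cite{szabo}. Koll\'ar \cite{k-semi} treated double normal crossings and
asked about the general case. The semi-snc case was settled in
\cite{bm,bvp}. For normal crossings that are not simple, a scheme model
need not exist. Orbifold resolutions preserving the normal crossing locus
were obtained recently in \cite{bb,wlod26,at26,bbb}.

The semi log resolutions of \cite{k-semi} also fit here. The pinch point
$(x_1^2=x_2^2x_3)$ is the quotient of $(uv=0)\subset\A^3_{u,v,t}$ by
$(u,v,t)\mapsto(v,u,-t)$, so it is the coarse space of a normal crossing
orbifold.

How two models are related is known when they are smooth and $D=0$.
This is the weak factorization theorem \cite{akmw,wlod03}, extended to
stacks in \cite{at19,harper,br}. Its logarithmic versions allow centers
anywhere in the boundary, so they do not provide a factorization that
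preserves a nonzero $D_U$.
\end{say}

\begin{defn}[Elementary modifications]\label{elem}
An {\it elementary modification} of a model $(X,D)$ is one of the following.
\begin{enumerate}
\item The blow-up of a smooth closed substack $Z\subset X\setminus U$
that, in suitable charts, is a coordinate subspace of $M$.
\item A root stack along a Cartier divisor $F\subset X\setminus U$ that,
in suitable charts, is defined by one $y$-coordinate.
\end{enumerate}
We always replace $D$ by its birational transform. The modification is
{\it log} if log charts can be used. It is {\it permissible} if it is a
root, or if $Z$ lies in a single stratum. In the latter case $X$ and $D$
are normally flat along $Z$.

The standard charts of $B_ZM$ show that the result is again a model, and
that the exceptional divisor is defined by one $y$-coordinate. In
particular it contains no stratum. Hence thrifty models stay thrifty, and
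blowing up a closed stratum removes it without creating new ones.
Blow-ups preserve semi-snc models, and log modifications preserve log
models.
\end{defn}

\begin{thm}[Weak factorization]\label{main}
Any two models $(X,D)$ and $(X',D')$ of $(U,D_U)$ are connected by a
chain of models
$$
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_l=X'
$$
in which each map, or its inverse, is an elementary modification.
Furthermore, the following hold.
\begin{enumerate}
\item If $X$ and $X'$ are schemes, there is a chain of schemes, using
only blow-ups with smooth centers. If both pairs are semi-snc, so is every
member of this chain.
\item If $X$ and $X'$ are log models, there is a chain of log models and
log modifications. This chain may involve roots even if $X$ and $X'$ are
schemes.
\end{enumerate}
\end{thm}

Taking $B$ to be the variety that is being resolved gives the following.

\begin{cor}\label{res}
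Let $Y$ be a reduced variety and $\Delta$ a reduced Weil divisor on it.
Let $U\subset Y$ be open, dense in $Y$ and in $\Delta$, with
$(U,\Delta|_U)$ semi-nc. Consider the semi-nc orbifold resolutions of
$(Y,\Delta)$ that are isomorphisms over $U$ and whose coarse spaces are
projective over $Y$. Any two of them are connected by elementary
modifications through resolutions of the same kind. For semi-snc
resolutions, blow-ups suffice and all terms are semi-snc. \qed
\end{cor}

For smooth $U$, this is the analog for factorization of Szab\'o's theorem.

Resolution theory suggests that permissible modifications should be enough.
They are not, and the obstruction can be described exactly.

\begin{defn}[Conformal models]\label{conf}
Let $V$ be the normalization of the closure of a stratum $S$ of a thrifty
model. Let $C_V$ be the conormal sheaf of the unramified map $V\to X$,
modulo torsion. It is locally free. On the branch $(x_i=0:i\in I)$ a basis
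is $\{x_i:i\in I\}$, except that if $I$ has exactly one element $\le r$,
then that element is omitted.

Two thrifty models are {\it conformal} if the following holds for all
corresponding $V$ and $V'$. Take any arc whose generic point maps to
$S\cap U$ and which extends to both $V$ and $V'$. Then the pull-backs of
$C_V$ and $C_{V'}$ are proportional lattices in their common generic fiber.
Proportionality can be tested after a ramified base change, so by
properness over $B$ this is an equivalence relation.
\end{defn}

\begin{thm}\label{perm}
Two thrifty models are connected by permissible modifications and their
inverses iff they are conformal. For schemes, no roots are needed.
\end{thm}

One direction is immediate. Under a root, $C_V$ pulls back to the new
conormal bundle. A permissible blow-up divides all the $x_i$ by the same
local equation of the exceptional divisor. Thus both produce conformal
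models.

For example, let $X\subset{\mathbb P}^3$ be the union of two planes meeting
in a line $L$. Blow up a line $\ell\ne L$ of the first plane, and set
$U=X\setminus\ell$. Only one of the two normal bundles of $L$ changes.
So this blow-up is not a composite of permissible modifications and their
inverses.

\medskip

To prove (\ref{main}), one would like to factor the map on each
irreducible component. However, these factorizations need not agree on the
intersections, and a blow-down of a component need not come from a
blow-down of $X$. Instead we go through the strata, from the smallest to the
largest, and apply the smooth theorem to one stratum at a time. A torus
action produces a model for each term of that factorization (\ref{lift}).
Two models with the same stratum then become isomorphic near it after
blow-ups (\ref{match}).

\begin{say}[Remarks on charts]\label{charts}
(\ref{charts}.1) Take two minimal charts centered at the same point. After
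a renumbering that preserves $\{1,\dots,r\}$, we have
$x'_i=(\text{unit})\cdot x_i$ \'etale locally on $X$. Indeed, the ideals
$(x_i)$ with $i\le r$ define the branches of $X$, and for $r=0$ the
$(x_i)$ define the branches of $D$. For $r\ge2$, the branches of $D$ are
the $(x_l=x_i=0)$ with $l\le r<i$. Two of these with different $l$ have the
same $i$ iff they meet in codimension 2 in $X$. So the ideals $(x_i)$ are
intrinsic. For log charts the same applies to $y_1,\dots,y_c$.

Therefore, along a stratum $S$, the indices $1,\dots,m$ form a finite
\'etale cover $\tilde S\to S$. The conormal bundle of $S$ is locally the
sum of the corresponding lines.

(\ref{charts}.2) A function on $X_M$ is the same as a collection of
functions on the branches that agree on the intersections. Let
$X^0\subset X_M$ be open and dense in every stratum. A function on $X^0$
that extends to every branch thus extends to $X_M$. Since the branches are
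normal, a section over $X^0$ of a finite $X_M$-scheme extends uniquely. In
particular, an isomorphism over $X^0$ between two maps from $X_M$ to an
orbifold extends uniquely. All this also holds for strict henselizations.
\end{say}

The next lemma is a standard consequence of linearization.

\begin{lem}\label{fixed}
Let a diagonalizable group $\Gamma$ act faithfully on a smooth germ $(M,q)$.
Let $F$ be an nc divisor with invariant branches and $Z$ an invariant smooth
subvariety having nc with $F$; both may be empty. Then there are
semi-invariant formal coordinates in which $Z$, the branches of $F$ and the
fixed locus of every $\gamma\in\Gamma$ are coordinate subspaces.
\end{lem}

Proof. Choose semi-invariant equations for the branches of $F$. Complete
those that vanish on $Z$ to semi-invariant minimal generators of the ideal
of $Z$. Then complete all of these to semi-invariant coordinates. The fixed
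locus of $\gamma$ is defined by the coordinates that $\gamma$ moves. \qed

\begin{say}[The smooth case]\label{smooth}
We need smooth weak factorization in the following form. Let $V,V'$ be
smooth connected orbifolds with coarse spaces projective over $B$, and let
$V^0$ be a common dense open substack. There is a chain
$V=V_0,\dots,V_l=V'$ of such orbifolds, all containing $V^0$, with the
following properties.
\begin{enumerate}
\item Of any two neighbors, one is obtained from the other by a blow-up with
smooth center or by a root along a smooth divisor, away from $V^0$.
\item Each $V_i$ is obtained from $V$ or from $V'$ by a sequence of such
roots and of blow-ups of ideals cosupported away from $V^0$. All terms of
this sequence belong to the chain.
\item If $V,V'$ are schemes, then so are the $V_i$, and there are no roots.
\item If the complement of $V^0$ is an snc divisor in $V$ and in $V'$, then
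it is an nc divisor in each $V_i$, and the centers have nc with it.
\end{enumerate}
For schemes this is \cite{akmw,at19}, and for orbifolds see
\cite{harper,br}. Since (2) is essential for us, we recall where it comes
from.

First note that a representable projective birational morphism $f$ between
smooth orbifolds has an effective exceptional divisor $F$ with $-F$
relatively ample. Thus $f$ is the blow-up of $f_*\cO(-nF)$ for $n\gg1$, and
this ideal is trivial wherever $f$ is an isomorphism.

By principalization \cite[3.35]{k-res}, we can blow up $V$ away from $V^0$
until it maps to the coarse space of $V'$ and the complement of $V^0$ is snc.
Next take roots of sufficiently divisible order along the components of the
complement. By Abhyankar's lemma we obtain a morphism $Y\to V'$.

Destackification \cite{bergh,br} modifies a smooth orbifold with an snc
boundary by smooth blow-ups and roots adapted to the boundary. The result is
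a root stack of its coarse space, which is smooth with snc boundary. The
procedure commutes with smooth, stabilizer preserving morphisms. We can
therefore apply it to $Y$ over an \'etale cover of $V'$ and descend, and it
does nothing over $V^0$. Now $Y\to V'$ factors as $Y\to Y'\to V'$, where
$Y'$ is smooth, the first map is a composite of roots, and the second is
representable. The second map is projective since the coarse space of $Y'$
is projective over $B$. Finally, \cite{at19} factors $Y'\to V'$ as in (1)
and (4), with every term a blow-up of $V'$.
\end{say}

\begin{prop}[Changing a stratum]\label{lift}
Let $(X,D)$ be a thrifty model, $S$ a stratum and $T\subset S\setminus U$ a
subset that is closed in $X$. Let $S^\flat\to S$ be
\begin{enumerate}
\item the blow-up of a smooth center $Z\subset T$, or
\item a root along a smooth divisor $Z\subset T$ of $S$, or
\item the blow-up of an ideal $J$ cosupported in $T$, with $S^\flat$ smooth.
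\end{enumerate}
Then there is a thrifty model $X^\flat\to X$, conformal to $X$ and
isomorphic to it over $X\setminus T$, in which the stratum corresponding to
$S$ is $S^\flat$. In cases (1--2) the map is a composite of permissible
modifications. In cases (1) and (3) it is a sequence of blow-ups, and it
preserves the semi-snc property.
\end{prop}

Proof. In case (1), blow up $Z$ in $X$. In case (2), blow up $Z$ in $X$,
which does not change $S$, and take the root of the exceptional divisor.

Consider case (3). Cover $T$ by finitely many minimal charts centered at
points of $T$, in which $S$ is $(x_1=\cdots=x_m=0)$. Let $M$ be their
disjoint union, and $K\subset\cO_M$ the ideal of the subscheme
$V(J)\subset S\subset M$. Let
$$
M^\flat\to B_KM\to M
\eqno{(\ref{lift}.4)}
$$
be the blow-up of $K$, followed by the resolution of \cite[3.36]{k-res}.
The latter is a sequence of blow-ups with centers over the singular locus.
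It commutes with smooth morphisms, step by step for surjective ones, and so
group actions lift to it. The birational transforms of $X_M$ form a
sequence of blow-ups of $X_M$ with centers over $T$.

We claim that this sequence descends to $X$. Take a point of
$X_M\times_XX_M$ over $T$, and extend the first projection near it to an
\'etale map $M_1\to M$. Lift the coordinates of the second projection to
$M_1$. By (\ref{charts}.1) we can lift $x'_i$ to a unit multiple of $x_i$.
Since the charts are minimal, the lifts are again coordinates. After an
\'etale localization, they extend the second projection to another \'etale
map $M_1\to M$. The two maps give the same pull-backs of $X_M$ and of $K$.
Finitely many such $M_1$, together with a copy of $M$, give two surjective
\'etale maps to $M$ along which the pull-backs of (\ref{lift}.4) agree.
Hence the ideals of the successive centers on $X_M$ descend. They define
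$X^\flat\to X$.

The remaining assertions are \'etale local. So we may assume that $S$ is a
connected affine variety, $M=\A^m\times S$ and $K=(x_1,\dots,x_m,J)$.
For $e\in J$, the $e$-chart of $B_KM$ has coordinate ring
$$
\cO_S[J/e]\,[x_1/e,\dots,x_m/e].
\eqno{(\ref{lift}.5)}
$$
These charts are smooth, so the resolution does not change them. They cover
the birational transform of $S$, which is $S^\flat$.

The torus $\Gm^m$ and the permutations of the $x_i$ preserve $K$, hence
they act on $M^\flat$. Let $H_i\subset M^\flat$ be the birational transform
of $(x_i=0)$. It is pointwise fixed by the $i$th factor of the torus.
Applying (\ref{fixed}) to $\Gm^I$ at the points of
$H_I:=\bigcap_{i\in I}H_i$, we see that $\sum H_i$ is snc.

The $i$th factor has weight 1 on the normal bundle of $H_i$, because this
holds generically. So the diagonal $\Gm\subset\Gm^I$ has weight 1 on the
whole normal bundle of any connected component $H$ of $H_I$. By
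\cite{bia}, the limit of a general point of $M^\flat$ under this $\Gm$ lies
in $H$. That limit also lies over $S\setminus T$. Therefore $H_I$ is exactly
the birational transform of $(x_i=0:i\in I)$.

It follows that $X^\flat$, with the birational transform of $D$, is semi-nc
and thrifty, and that its stratum corresponding to $S$ is $S^\flat$. If the
closure of a stratum is smooth in $X$, it remains smooth in $X^\flat$.

Finally, for $i\in I$ the function $x_i$ gives a section of the conormal
bundle of $H_i$ restricted to $H_I$. The permutations of $I$ fix $H_I$
pointwise and permute these sections. So all of them have the same divisor
of zeros, and $X^\flat$ is conformal to $X$. \qed

\begin{defn}[Twists]\label{twist}
Let $Z\subset S\setminus U$ be a smooth connected divisor of a stratum $S$
that is closed in $X$. Let $I\subset\tilde S|_Z$ be open and closed, with
characteristic function $\chi_I$. Call $I$ {\it allowed} if $I=\emptyset$,
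or $r=0$, or $I$ contains an index $\le r$.

The {\it twist} along an allowed $(Z,I)$ is defined as follows. First blow
up $Z$. Then, if $I\ne\emptyset$, blow up the intersection of the
exceptional divisor with the birational transform of $(x_i=0:i\in I)$.
This second center is well defined by (\ref{charts}.1). It is a coordinate
subspace contained in the model, since $I$ is allowed. So both steps are
elementary modifications.

A twist does not change $S$. If $Z$ is defined on $S$ by $y_j=0$, then near
$S$ it keeps the $y$-coordinates and replaces
$$
x_i\quad\text{by}\quad x_i/y_j^{\,1+\chi_I(i)}.
\eqno{(\ref{twist}.1)}
$$
For $I=\emptyset$ this is a N\'eron dilatation along $S$. The same blow-ups
appear in the splitting theorems of \cite{bbr,bb}.
\end{defn}

\begin{prop}[Matching neighborhoods]\label{match}
Let $X,X'$ be thrifty models with a common open substack $W\supset U$.
Let $S,S'$ be corresponding strata, and assume that the identity of
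$S\cap W$ extends to an isomorphism $S\cong S'$. Assume also that
$T:=S\setminus W$ is closed in both models.

Then, after elementary blow-ups of $X$ and of $X'$ with centers over $T$,
the two models have a common open substack that contains $W$ and the whole
stratum corresponding to $S$. If $X$ and $X'$ are conformal, permissible
blow-ups suffice.
\end{prop}

Proof. If $m=0$ along $S$, then $S$ is open and there is nothing to prove.
So let $m\ge1$. We keep the names $X,X',S,T$ after each blow-up.

\step{i}{Reduction to the case where $T$ is an snc divisor on $S$.}

Principalize the ideal of $T$ on $S$, and blow up the same centers in $X$
and in $X'$. By (\ref{lift}.1) the assumptions are preserved.

A {\it round} consists of one twist along $(Z,\emptyset)$ for every
irreducible component $Z$ of $T$. Fix $s\in T$ and a minimal chart centered
at $s$ in which $T$ is defined on $S$ by $y:=y_1\cdots y_e$. Let $A$ be its
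strictly henselian local ring. A round replaces each $x_i$ by $x_i/y$.

The properties achieved in the next step hold on a neighborhood of $s$ once
they hold at $s$, and they persist under further rounds. Hence finitely many
rounds achieve them along all of $T$.

\step{ii}{After some rounds, $X\dashrightarrow X'$ is a morphism near $S$.}

Let $W_1\subset W$ be open, with $S\cap W_1=S\setminus T$ near $s$. The
ideal of the complement of $W_1$ in $\spec A$ contains an element
$y^b+\sum x_ih_i$. After $b+1$ rounds this becomes $y^b\cdot(\text{unit})$,
and $(y=0)$ lies over the original $T$. So we can achieve that
$$
\text{the preimage of $W_1$ in $\spec A$ is $\spec A[1/y]$.}
\eqno{(\ref{match}.1)}
$$
First do this for $W_1=W$ on both models, at all points of $T$. For the
rest of this step we keep $X'$ fixed.

Let $\spec R$ be an affine neighborhood of the image of $s$ in the coarse
space of $X'$. Apply (\ref{match}.1) to its preimage $W_1\subset W$. We get
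a map $R\to A[1/y]$. Each of finitely many generators of $R$ is regular on
$S$, so its image has the form $h_0+y^{-b}\sum x_ih_i$ with $h_i\in A$.
After $b$ more rounds it lies in $A$. This finishes the step for schemes.

In general, we have a local map $A_0\to A$, where $A_0$ is the strict
henselization of $R$ at the image of $s$. Over $A_0$ we can write $X'$ as
$[\spec A'/G]$, with $G$ finite and $A'$ finite over $A_0$. The map
$\spec A[1/y]\to X'$ gives a $G$-torsor. Its restriction to $S$ extends
over the strictly henselian scheme $\spec A/(x_1,\dots,x_m)$, hence it has a
section.

Let $L=(x_i=0:i\in I)$ be a coordinate subspace contained in $\spec A$. By
Abhyankar's lemma, the inclusion of $S\setminus(y=0)$ in $L\setminus(y=0)$
is an isomorphism on fundamental groups. So the section extends uniquely
over each $L\setminus(y=0)$, and the extensions glue. We obtain
$A'\to A[1/y]$, and its image is in $A$ by (\ref{charts}.2).

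Again by (\ref{charts}.2), these local maps glue to a morphism $g$ from a
neighborhood of $W\cup S$ in $X$ to $X'$. It is the identity on $W$ and on
$S$.

\step{iii}{The morphism $g$ is monomial.}

Let $x',y'$ be coordinates on $X'$ at $s$ that satisfy (\ref{match}.1).
We claim that, after renumbering,
$$
g^*y'_j=(\text{unit})\cdot y_j\quad(j\le e),\qquad
g^*x'_i=(\text{unit})\cdot x_i\prod_{j\le e}y_j^{a_{ij}},
\eqno{(\ref{match}.2)}
$$
with $a_{ij}\ge0$.

Let $Y$ be a union of branches of $\spec A$ and $u$ a unit on
$Y\setminus(y=0)$. On each branch, $u$ is a unit times a Laurent monomial in
$y_1,\dots,y_e$. The exponents can be read off on $S$, so they are the same
on all branches. By (\ref{charts}.2), $u$ is a monomial times a unit on $Y$.
By (\ref{match}.1) this applies to $u=g^*y'_j$, and restricting to $S$
identifies the monomial. This gives the first formula.

On $\spec A[1/y]$, the map to the chart of $X'$ is pro-\'etale and respects
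the pairs. So $g^*x'_i$ defines there a reduced union of branches of $X$ or
of $D$. Every such branch contains the generic point of $S$. Applying
(\ref{charts}.1) at that point, we see that after renumbering $g^*x'_i$ and
$x_i$ generate the same ideal of $A[1/y]$. This ideal is free of rank 1 on
$Y\setminus(y=0)$, where $Y$ is the union of the branches on which
$x_i\ne0$. The ratio of the two generators is a unit there, which gives the
second formula. The exponents are nonnegative since $g^*x'_i\in A$.

Let $Z$ be the component of $T$ defined by $y_j=0$. Then $a_{ij}$ is the
order of vanishing along $Z$ of the map that $g$ induces on the $i$th
conormal line. Thus the exponents define a locally constant function $a_Z$
on $\tilde S|_Z$.

\step{iv}{Making the exponents 0.}

By (\ref{twist}.1), twisting $X$ along $(Z,I)$ adds $1+\chi_I$ to $a_Z$.
If $a_Z\ge1+\chi_I$, we can twist $X'$ instead. By (\ref{match}.2), the
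ideals of the successive centers pull back to $(y_j)$. So $g$ lifts near
$S$, the formulas (\ref{match}.2) remain valid, and $1+\chi_I$ is subtracted
from $a_Z$. Neither operation affects the functions of the other components
of $T$.

Fix $Z$. If $r\ge2$, twist $X$ with $I=\{1,\dots,r\}$ until $a_Z$ attains
its maximum at an index $\le r$. Set $\mu:=\max a_Z-\min a_Z$, and twist $X$
with $I=\emptyset$ until $\min a_Z\ge\mu$. The sets
$$
I_t:=\{a_Z\ge\min a_Z+t\},\qquad t=1,\dots,\mu,
$$
are allowed. Twisting $X'$ along all of them turns $a_Z$ into the constant
$\min a_Z-\mu\ge0$. Further twists of $X'$ with $I=\emptyset$ make it 0.
If the models are conformal, then $a_Z$ is constant from the start and only
$I=\emptyset$ is used.

Once all the $a_Z$ vanish, $g^*$ is surjective on the completed local rings
at the points of $T$. These rings are abstractly isomorphic, so $g$ is
\'etale along $S$. It is also an isomorphism on the stabilizers along $S$.
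Thus, near $W\cup S$, the map $g$ is representable, separated, \'etale and
birational. Hence it is an open embedding. \qed

\begin{say}[Proof of (\ref{main}), except (\ref{main}.2), and of (\ref{perm})]
\label{pf}
If some stratum misses $U$, then one of the smallest dimension among these is
closed. Blowing it up lowers the number of strata. So we may assume that all
models are thrifty.

List the strata of $U$ as $S_1,\dots,S_N$ in order of nondecreasing
dimension. In a model $X$, the union $F_j(X)$ of the first $j$ strata is
closed. Say that $X$ and $X'$ {\it agree to level} $j$ if they have a common
open substack $W\supset U$ that contains $F_j(X)$ and $F_j(X')$. We prove by
descending induction on $j$ that models which agree to level $j$ are
connected by a chain. For $j=N$ they are isomorphic, and $j=0$ is the theorem.

Assume the claim for $j$, and let $X,X'$ agree to level $j-1$ on $W$. Let
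$S,S'$ be their $j$th strata, and $V,V'$ the normalizations of the closures.
The sets
$$
T:=S\setminus W=F_j(X)\setminus W\quad\text{and}\quad T':=S'\setminus W
$$
are closed in the respective models, and
$V^0:=V\setminus T\cong V'\setminus T'$. Let $V_0,\dots,V_l$ be the chain of
(\ref{smooth}). Write $V_i^\circ$ for the complement in $V_i$ of the closed
set $V\setminus S\subset V^0$.

By (\ref{smooth}.2) and (\ref{lift}), for each $i$ there is a thrifty model
$X_i\supset W$ whose $j$th stratum is $V_i^\circ$. We take $X_0=X$ and
$X_l=X'$, allowing a trivial blow-up so that $l\geq1$. Note that
$F_{j-1}(X)\subset W$ is proper over $B$. It is therefore the union of the
first $j-1$ strata in every thrifty model containing $W$.

It is enough to connect $X_i$ with $X_{i+1}$. By symmetry, assume that
$V_{i+1}\to V_i$ is a smooth blow-up or a root. By (\ref{lift}.1--2),
permissible modifications of $X_i$ give a model $X_i^+$ whose $j$th stratum
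is $V_{i+1}^\circ$. Now (\ref{match}) applies to $X_i^+$ and $X_{i+1}$.
After elementary blow-ups they agree to level $j$, so they are connected by
the inductive hypothesis.

For schemes, no roots occur by (\ref{smooth}.3), and all the constructions
preserve the semi-snc property. This proves (\ref{main}.1).

If $X$ and $X'$ are conformal, then by (\ref{lift}) so are all the $X_i$ and
$X_i^+$. Thus (\ref{match}) uses only permissible blow-ups, and the same
induction, restricted to conformal pairs, proves (\ref{perm}). \qed
\end{say}

In the log case there is a new difficulty. The factorization of a stratum
has to respect $E$, although $E$ meets the open set $V^0$ that must not be
changed. We get around this by recording $E$ in the stabilizer groups.

\begin{say}[Marked divisors]\label{marked}
Fix a prime $p$ that is large in terms of $n:=\dim U$. Call a prime divisor on
a smooth orbifold of dimension $\le n$ {\it marked} if the order of its
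generic stabilizer is divisible by $p$. We claim the following.
\begin{enumerate}
\item Let $F$ be an nc divisor and $Z$ a smooth substack having nc with $F$.
Then the union of $F$ with any marked divisors is nc, and $Z$ has nc with
this union.
\end{enumerate}
Indeed, the stabilizer $G$ of a point acts faithfully on the tangent space.
By Jordan's theorem it has a normal abelian subgroup whose index is bounded
in terms of $n$. For large $p$ this subgroup contains all elements of order
$p$, so these generate an abelian $p$-group $\Gamma$. Since $p>n$, the group
$\Gamma$ preserves each branch of $F$. Each branch of a marked divisor is
the fixed locus of an element of $\Gamma$. Now apply (\ref{fixed}).
\end{say}

\begin{say}[Proof of (\ref{main}.2)]
We repeat the induction of (\ref{pf}) with log models and log modifications.
Four additions are needed in the inductive step.

First, we mark the boundaries of $X$ and $X'$. For $d=0,\dots,n-1$, blow up
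the $d$-dimensional strata of the pair $(X,D+E)$ that lie in $E$, and take the
$p$th root of the exceptional divisor. Here $E$ denotes the birational
transform of the original boundary, and a divisor that has been a center
counts as exceptional. By the remarks in (\ref{elem}), the center is closed
at each stage, and at the end the birational transform of the original $E$ is
empty. Hence the stabilizer of every point of the new boundary has order
divisible by $p$. These log modifications are defined \'etale locally, so the
two models still agree to level $j-1$. Now all components of $E|_V$ and of
$E'|_{V'}$ are marked.

Second, we principalize the ideals of $T$ and $T'$. By (\ref{marked}.1), the
centers have nc with the whole boundary of the stratum, so their blow-ups in
$X$ and $X'$ are log modifications. We can then use (\ref{smooth}.4). The
complement of $U$ in $V_i^\circ$ is the union of the nc divisor
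$V_i\setminus V^0$ and of marked divisors. By (\ref{marked}.1), it is nc and
the centers have nc with it. Thus the modifications of (\ref{lift}.1--2) are
log.

Third, we need (\ref{lift}.3) to produce log models. We use the embedded
resolution theorem of \cite{wlod26}. To a reduced divisor on a smooth variety
it assigns a sequence of stack-theoretic weighted blow-ups, compatible with
\'etale maps and with centers over the non-nc locus. At the end the ambient
space is a smooth orbifold and the preimage of the divisor is nc.

Use log charts in the proof of (\ref{lift}). Let $\Delta\subset M^\flat$ be
the union of the $H_i$ and of the preimage of $(y_1\cdots y_c=0)$. Since
$T\subset E$, this preimage contains the exceptional set. The divisor
$\Delta$ is nc away from the preimage of $T$. It is also nc near $S^\flat$, by
(\ref{lift}.5) and because the preimage of $E$ in $S^\flat$ is nc. Append the
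resolution of $\Delta$ to (\ref{lift}.4). By (\ref{charts}.1), in the descent
argument we can also lift $y'_1,\dots,y'_c$ to unit multiples of
$y_1,\dots,y_c$. Then the two pull-backs of $\Delta$ agree. So the Rees
algebras of the weighted centers, restricted to the birational transforms of
$X_M$, descend as before. We get a log model that is isomorphic to $X$ over
$X\setminus T$ and has $S^\flat$ as its stratum.

Fourth, when we apply (\ref{match}), the set $T$ is already an nc divisor
contained in $E|_S$. In Step \ref{match}.i it is then enough to blow up the
strata of $T$ in order of increasing dimension, which makes its components
smooth. These centers, and those of all the later twists, are coordinate
subspaces in log charts.

With these additions, every model and every modification used in (\ref{pf})
is log. \qed
\end{say}

Blow-downs enter (\ref{pf}) only through the smooth theorem
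(\ref{smooth}). If $V$ and $V'$ have a common iterated smooth blow-up, we can
lift both sequences by (\ref{lift}.1) and then apply (\ref{match}). This
passes from level $j-1$ to level $j$ using only blow-ups. So strong
factorization for normal crossing pairs reduces to the smooth case.

\begin{cor}\label{strong}
Assume that strong factorization, with centers disjoint from a given common
open set, holds for smooth varieties of dimension $\le n$ that are projective
over $B$. Then any two scheme models of dimension $\le n$ become isomorphic
after elementary blow-ups of each. In particular, this holds for
surfaces. \qed
\end{cor}

For smooth projective threefolds, strong factorization was recently proved in
\cite{tz}; to apply (\ref{strong}) one would also need the above control of
the centers. Our method says nothing new about strong factorization for
smooth varieties. It also leaves the following open, since the proof of
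(\ref{main}.2) relies on roots.

\begin{prob}
If two log models are schemes, can they be connected by log blow-ups and
their inverses through log models that are schemes?
\end{prob}

\end{document}
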